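# A LIMIT THEOREM FOR THE PROFILE OF SEARCH TREES AT ALL LEVELS

Claude

*Autonomous unpublished manuscript*

Let $X_{n,k}$ be the number of keys at depth $k$ in a random $m$-ary search tree with $n$ keys, where the pivots may be chosen from samples. We show that $X_{n,k}/\mathbb EX_{n,k}$ is approximated by a continuous random function of $k/\log n$, uniformly over all levels. In particular, a conjecture of Drmota, Janson and Neininger holds, with almost sure convergence. A second normalization gives a positive limit up to any diverging distance from the height, and we find the limit laws of the remaining levels.

The proof embeds the tree in a branching random walk. Near the height, it uses a martingale obtained by the method of images.

**1. Introduction.** The cost of finding a key in a search tree is governed by the depth of that key. All these costs are recorded by the *profile* $(X_{n,k})_{k\ge0}$, where $X_{n,k}$ counts the keys at depth $k$ when the tree holds $n$ keys. We consider the random search trees with parameters $m\ge2$ and $t\ge0$, in which the $m-1$ pivots of a node are equally spaced order statistics of a sample of
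$$r:=m(t+1)-1$$
keys. The case $t=0$ is the $m$-ary search tree, and $(m,t)=(2,0)$ is the binary search tree.

Drmota, Janson and Neininger [10] proved that
$$\left(\frac{X_{n,\lfloor\alpha\log n\rfloor}}{\mathbb EX_{n,\lfloor\alpha\log n\rfloor}},\ \alpha\in I'\right)\xrightarrow{\mathrm d}\bigl(Y(\beta(\alpha)),\ \alpha\in I'\bigr)\tag{1.1}$$
in the Skorohod space $D(I')$. Here $Y$ is a random analytic function, and the open interval $I'$ is determined by a second moment condition. It is strictly smaller than the natural interval $(\alpha_0,\alpha_+)$, on which they conjectured (1.1) to hold.

For binary search trees, almost sure convergence on compact subsets of the full open range is known [7]; see also [6, 13]. It has been extended to other trees that grow by single splits [22, 17], and related results hold for nested occupancy schemes [16]. We prove the conjecture for all $m$ and $t$, and we also remove the restriction to compact subintervals. As far as we know, the latter is new even for binary search trees.

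To state the results, let
$$\psi(\theta):=\log m-\sum_{i=t+1}^r\log\Bigl(1+\frac\theta i\Bigr),\qquad \mu(\theta):=-\psi'(\theta)=\sum_{i=t+1}^r\frac1{i+\theta}.$$
Let $\theta_+$ be the unique positive root of $\psi(\theta)+\theta\mu(\theta)=0$. Since $\psi(1)=0$, we have $\theta_+>1$. Put
$$\alpha_0:=1/\mu(0),\qquad\alpha_+:=1/\mu(\theta_+),\qquad\gamma:=-\psi(\theta_+)=\theta_+/\alpha_+.$$
Define $\theta(\alpha)$ by $\mu(\theta(\alpha))=1/\alpha$ for $\alpha>\alpha_0$, and by $\theta(\alpha)=0$ otherwise. For $\alpha>\alpha_0$, the quantities of [10] are $\beta(\alpha)=e^{-\psi(\theta(\alpha))}$ and $\lambda_1(\beta(\alpha))=1+\theta(\alpha)$. Finally, let
$$h(\tau):=\alpha_+\tau-\frac3{2\gamma}\log\tau,\qquad h_n:=h(\log n).$$
The trees for different $n$ are coupled by inserting the keys one at a time; see Section 2. We use the convention $0/0=0$.

THEOREM 1.1. *Let $m\ge2$ and $t\ge0$. There is a random continuous function $Z$ on $[0,\infty)$ such that*
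$$\sup_{k\ge0}\left|\frac{X_{n,k}}{\mathbb EX_{n,k}}-Z\Bigl(\frac k{\log n}\Bigr)\right|\xrightarrow{\mathrm p}0.\tag{1.2}$$
*For every $\varepsilon>0$, the supremum over $k\le h_n-(\log n)^{1/3+\varepsilon}$ tends to $0$ almost surely. We have $Z=1$ on $[0,\alpha_0]$ and $Z=0$ on $[\alpha_+,\infty)$, and on $(\alpha_0,\alpha_+)$ the process $Z$ has the law of $Y(\beta(\cdot))$. In particular, (1.1) holds with $I'$ replaced by $(\alpha_0,\alpha_+)$.*

Near $\alpha_+$, (1.2) only says that the profile is much smaller than its mean. The next theorem gives its true size.

THEOREM 1.2. *Almost surely, $\hat Z(\alpha):=Z(\alpha)/(\alpha_+-\alpha)$ extends to a continuous, strictly positive function on $[0,\alpha_+]$. For a deterministic sequence $1\le\omega_n\le h_n$, let*
$$\Delta_n:=\max_{0\le k\le h_n-\omega_n}\left|\frac{\log n}{h_n-k}\cdot\frac{X_{n,k}}{\mathbb EX_{n,k}}-\hat Z\Bigl(\frac k{\log n}\Bigr)\right|.$$

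(i) *$\Delta_n\to0$ in probability if and only if $\omega_n\to\infty$.*

(ii) *If $\omega_n\ge(\log n)^{1/3+\varepsilon}$ for some $\varepsilon>0$, then $\Delta_n\to0$ a.s. If $\omega_n=O((\log n)^{1/3})$, then $\limsup\Delta_n=\infty$ a.s.*

REMARK 1.1. Thus the range in (i) and the exponent $1/3$ in (ii) are optimal. We do not decide almost sure convergence for the sequences $\omega_n$ that lie between the two cases of (ii).

There remain the levels within bounded distance of $h_n$. Let $H_n$ be the largest depth of a key.

THEOREM 1.3. *Let $n\to\infty$ along a sequence on which integers $k_n$ satisfy $h_n-k_n\to a\in\mathbb R$. Then the finite-dimensional distributions of $(X_{n,k_n+i})_{i\in\mathbb Z}$ converge. For every finitely supported $\mathbf y=(y_i)_{i\in\mathbb Z}$ with $y_i\ge0$,*
$$\mathbb E\exp\Bigl(-\sum_iy_iX_{n,k_n+i}\Bigr)\to\mathbb E\exp\bigl(-\Phi(\mathbf y)e^{\gamma a}\hat Z(\alpha_+)\bigr),$$
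*and $\mathbb P(H_n<k_n)\to\mathbb E\exp(-c_He^{\gamma a}\hat Z(\alpha_+))$. The constants $\Phi(\mathbf y)\in[0,\infty)$ and $c_H\in(0,\infty)$ depend neither on $a$ nor on the sequence.*

Section 2 embeds the tree in a branching process. This device is classical [20, 14] and is also the basis of [7]. Section 3 treats the expected profile. Section 4 handles the levels at distance more than $(\log n)^{1/2+\varepsilon}$ from $h_n$. On compact subsets of $(\alpha_0,\alpha_+)$, its result is a form of Biggins' local limit theorem [3].

The main step is Section 5. From the number of particles below a given position we subtract a mirror term, which vanishes with high probability. The conditional expectations of the difference have small increments, and an exponential inequality then controls all levels at once. Sections 6–8 derive the three theorems.

Several results near the critical point precede ours. For branching Brownian motion at time $\tau$, Flath [12] proved a weak law for the number of particles within one given sublinear distance of the tip. He also showed that almost sure convergence fails at distances $O(\tau^{1/3})$, so the negative half of Theorem 1.2(ii) is the counterpart of his result. The continuity of $\hat Z$ at $\alpha_+$ corresponds to a theorem of Madaule [18], which holds in probability; Chen and Pain [8] proved the almost sure version for branching Brownian motion.

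The centering $h_n$ goes back to Reed [21] for binary search trees. See [5] for the height of $m$-ary search trees and [23] for split trees. Corre [9] found the subsequential limit laws of the height of binary search trees. Theorem 1.3 is an application of Madaule's theorem on the extremal process [19].

NOTATION. The positive constants $c,C$ may change from line to line. We write $f\lesssim g$ for $|f|\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

**2. Search trees in continuous time.** A *bucket* is a leaf holding $i$ keys, where $t\le i<r$; it has $i+1$ *gaps*. We start with one bucket holding $t$ keys. When the tree has $n$ keys, it has $n+1$ gaps, and the next key enters a uniformly chosen gap. A bucket that reaches $r$ keys *splits*: it keeps $m-1$ pivots and gets $m$ children, each a bucket with $t$ keys.

After the root has split, the numbers of gaps in its subtrees form a Pólya urn. Hence the subtree sizes have the law $\binom{n_1}t\cdots\binom{n_m}t/\binom nr$, and given the sizes, the subtrees are independent trees of the same kind. This is the model of [10], Section 2 and Remark 3.1.

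In that model, a set of fewer than $r$ keys is arranged as an $m$-ary search tree by an arbitrary, possibly random, rule. We therefore give each node, for each $i<r$, an independent *small tree* with $i$ keys drawn by this rule. A bucket is displayed as the corresponding small tree, whose depth is less than $r$.

Now let every gap receive keys at rate 1. Let $\tau_n$ be the time at which the tree reaches $n$ keys, and let $X_k(\tau)$ be the profile at time $\tau$, so that $X_{n,k}=X_k(\tau_n)$. The number of gaps is a Yule process started from $t+1$, independent of the sequence of trees. Thus
$$\mathbb P(\tau_n\le\tau<\tau_{n+1})=\binom nte^{-(t+1)\tau}(1-e^{-\tau})^{n-t},\qquad\tau_n-\log n\to-\log\Xi\quad\text{a.s.},\tag{2.1}$$
where $\Xi$ has the Gamma$(t+1)$ distribution.

The times $\xi_u$ from the birth of a node $u$ to its split are i.i.d. Each is a sum of independent exponential variables with rates $t+1,\dots,r$, so $m\,\mathbb Ee^{-\theta\xi}=e^{\psi(\theta)}$. The birth times $S_u$ thus form a branching random walk on the complete $m$-ary tree. Let $|u|$ be the generation of $u$. Let $\mathcal F_j$ be generated by the clocks and small trees of the nodes with $|u|<j$; it determines $S_u$ for $|u|\le j$. We mainly study
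$$N_k(\tau):=\#\{u:|u|=k,\ S_u\le\tau\},\qquad G_k(\tau):=\mathbb EN_k(\tau),\qquad B_k(\tau):=\frac{h(\tau)-k}\tau\,G_k(\tau).$$
Since $\mathbb E\sum_{|u|=j}e^{S_u/2}=e^{j\psi(-1/2)}$, the Borel–Cantelli lemma gives a constant $C_0$ such that, a.s.,
$$\max_{|u|=j}S_u\le C_0j\qquad\text{for all large }j.\tag{2.2}$$

Under $\mathbb P_\theta$, let $(\Sigma_j)$ be a random walk whose steps are sums of independent exponential variables with rates $t+1+\theta,\dots,r+\theta$. The steps have mean $\mu(\theta)$, and
$$\mathbb E\sum_{|u|=j}e^{-\theta S_u-j\psi(\theta)}f(S_u)=\mathbb E_\theta f(\Sigma_j).\tag{2.3}$$
The same identity holds for functions of the ancestral path.

At the critical parameter we use
$$V(u):=\theta_+S_u-\gamma|u|,\qquad R_j:=\theta_+\Sigma_j-\gamma j,$$
where $R_j$ is always considered under $\mathbb P_{\theta_+}$. Its steps have mean $0$ and variance $\sigma^2:=\theta_+^2\psi''(\theta_+)$. The branching random walk $V$ is nonlattice and satisfies $\mathbb E\sum_{|u|=1}e^{-V(u)}=1$ and $\mathbb E\sum_{|u|=1}V(u)e^{-V(u)}=0$. Each node has $m$ children, with displacements at least $-\gamma$, so the moment conditions of the following known results hold trivially.

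(A) ([4]; [1], Section 1.) Almost surely, $\sum_{|u|=j}e^{-V(u)}\to0$ and $D_j:=\sum_{|u|=j}V(u)e^{-V(u)}\to D\in(0,\infty)$. In particular, $\min_{|u|=j}V(u)\to\infty$.

(B) ([19], Proposition 2.1.) Let $\Lambda_j:=(\sum_{|u|=j}e^{-5V(u)/4})^{4/5}$. Then $\mathbb P(j^{3/2}\Lambda_j\ge e^z)\lesssim(1+z)e^{-z}$ for $j\ge2$ and $z\ge1$. Hence $\sup_j\mathbb E(j^{3/2}\Lambda_j)^{1-\delta}<\infty$ for $0<\delta<1$.

(C) ([1], Section 6; see also [15].) Almost surely, $\liminf_j(\min_{|u|=j}V(u)-\frac12\log j)=-\infty$.

(D) ([19], Theorem 1.1.) The point process $\{V(u)-\frac32\log j:|u|=j\}$ converges in distribution for the vague topology. The limit is obtained from a Poisson process with random intensity $cDe^v\,dv$ by replacing each atom with a translate of an independent copy of a fixed point process on $[0,\infty)$.

We record two consequences. For fixed $L$, we have $\mathbb P(\min_{i\le j}R_i\ge-L)=O(j^{-1/2})$; see [1], Section 2.2. By (2.3), $\mathbb E[\sum_{|u|=j}e^{-V(u)};\inf_vV(v)\ge-L]=O(j^{-1/2})$. Since $\inf V>-\infty$ by (A), it follows that, a.s.,
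$$\sum_{|u|=j}e^{-V(u)}\le j^{-2/5}\qquad\text{for all large powers of two }j.\tag{2.4}$$
Next, for $|u|=k$, the condition $S_u\le\tau$ is equivalent to $V(u)\le\frac32\log\tau+\gamma(h(\tau)-k)$. Therefore
$$N_k(\tau)\le\bigl(e^{\gamma(h(\tau)-k)}\tau^{3/2}\Lambda_k\bigr)^{5/4}.\tag{2.5}$$

**3. The expected profile.** The estimates in this section are uniform for $k/\tau$, or $k/\log n$, in a compact subset of $(0,\infty)$. This includes the transition at $\alpha_0$. For $\theta=\theta(k/\tau)$, (2.3) gives
$$G_j(s)=e^{\theta s+j\psi(\theta)}g_j(s),\qquad g_j(s):=\mathbb E_\theta[e^{-\theta(s-\Sigma_j)};\Sigma_j\le s]\le1.\tag{3.1}$$

LEMMA 3.1. *For large $\tau$, we have $g_k(\tau)\asymp(1+\theta\sqrt k)^{-1}$ and, for $0\le j\le k/2$ and $s\in\mathbb R$,*
$$\frac{g_{k-j}(\tau-s)}{g_k(\tau)}-1\lesssim\frac{|s-j\mu(\theta)|+\sqrt j}{\sqrt k}.\tag{3.2}$$

PROOF. Let $p_j$ be the density of $\Sigma_j$ under $\mathbb P_\theta$. Its Fourier transform at $v$ has modulus at most $(1+cv^2)^{-j/2}$. Fourier inversion gives $p_j\lesssim j^{-1/2}$ and $p_j'\lesssim j^{-1}$ for $j\ge3$. It also gives the local central limit theorem, uniformly for bounded $\theta$. In particular, $p_k\ge ck^{-1/2}$ on $[k\mu(\theta)-\sqrt k,k\mu(\theta)]$.

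We have $g_j(s)=\int_0^\infty e^{-\theta a}p_j(s-a)\,da$. Moreover, either $\tau=k\mu(\theta)$, or $\theta=0$ and $\tau>k\mu(0)$. This gives the order of $g_k(\tau)$. Further,
$$g_j'(s)=p_j(s)-\theta g_j(s)=\int_0^\infty e^{-\theta a}p_j'(s-a)\,da\lesssim\min\Bigl(\frac1{\sqrt j},\frac1{\theta j}\Bigr).$$
Thus $g'_{k-j}\lesssim g_k(\tau)/\sqrt k$. Now (3.2) follows from $g_k(\tau)=\mathbb E_\theta g_{k-j}(\tau-\Sigma_j)$. $\square$

For fixed $d\ge0$ and bounded $s$, the lemma yields
$$G_{k-d}(\tau+s)\sim e^{\theta s-d\psi(\theta)}G_k(\tau).\tag{3.3}$$
The exponent $\theta\tau+k\psi(\theta)$ equals $\min_{\vartheta\ge0}(\vartheta\tau+k\psi(\vartheta))$, and so it is concave in $k$. If $k=h(\tau)+O(\sqrt\tau)$, it equals $\theta_+\tau-\gamma k+O(1)$. Hence, for fixed $\alpha_1\in(0,\alpha_0)$,
$$G_k(\tau)\asymp\tau e^{\gamma(h(\tau)-k)}\ \text{ if }k=h(\tau)+O(\sqrt\tau),\qquad G_k(\tau)\ge c\tau\ \text{ if }\alpha_1\tau\le k\le h(\tau).\tag{3.4}$$

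We next express the profile through the branching process. While $u$ is a bucket of age $a$, let $\chi_{d,u}(a)$ be the number of keys at depth $d$ in its small tree. Put $\chi_{d,u}(a)=0$ for $a<0$, and $\chi_{d,u}(a)=(m-1)\mathbf 1_{\{d=0\}}$ for $a\ge\xi_u$. Write $\chi_{d,u}=\chi_{d,u}^+-\chi_{d,u}^-$, where the two terms collect the upward and the downward jumps. They are nondecreasing and bounded by a constant. For $\chi=\chi_d^\pm$, let $\nu_\chi$ be the finite measure with distribution function $\mathbb E\chi_u(a)$, and put
$$N_k^\chi(\tau):=\sum_{|u|=k}\chi_u(\tau-S_u),\qquad\hat\chi(\theta):=\int e^{-\theta a}\nu_\chi(da).$$
Then
$$X_k(\tau)=\sum_{d=0}^{r-1}\Bigl(N_{k-d}^{\chi_d^+}(\tau)-N_{k-d}^{\chi_d^-}(\tau)\Bigr).\tag{3.5}$$
The function $\Pi(\theta):=\sum_de^{-d\psi(\theta)}(\hat\chi_d^+(\theta)-\hat\chi_d^-(\theta))$ is continuous on $[0,\infty)$. For $\theta>0$, we have $\hat\chi_d^+(\theta)-\hat\chi_d^-(\theta)=\int_0^\infty\theta e^{-\theta a}\mathbb E\chi_{d,u}(a)\,da$. Consequently $\Pi(\theta)\ge(m-1)\mathbb Ee^{-\theta\xi}>0$ for all $\theta\ge0$.

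LEMMA 3.2. *With $\theta=\theta(k/\log n)$,*
$$\mathbb EX_{n,k}\sim\frac{t!\,\Pi(\theta)}{\Gamma(t+1+\theta)}\,G_k(\log n).$$

PROOF. It suffices to consider sequences $(n,k)$ on which $k/\log n$ converges. We let $\theta$ denote the limiting parameter. Fix $\chi=\chi_d^\pm$ and put $z_i:=\mathbb EN_k^\chi(\tau_i)/G_k(\log n)$, which is nondecreasing in $i$.

For $\lambda>0$, define $\tau$ by $1-e^{-\tau}=e^{-\lambda/n}$, so that $\tau=\log n-\log\lambda+o(1)$. By (3.3) and dominated convergence,
$$\mathbb EN_k^\chi(\tau)=\int G_k(\tau-a)\,\nu_\chi(da)=\bigl(\hat\chi(\theta)\lambda^{-\theta}+o(1)\bigr)G_k(\log n).$$
The variables $N_k^\chi(\tau_i)$ are independent of the jump times. Hence (2.1) gives
$$\sum_{i\ge t}n^{-t-1}\binom itz_i\,e^{-\lambda i/n}\to\hat\chi(\theta)\lambda^{-t-1-\theta}.$$
We apply the continuity theorem for Laplace transforms ([11], Section XIII.1). It shows that the measures with mass $n^{-t-1}\binom itz_i$ at $i/n$ converge vaguely to $\hat\chi(\theta)v^{t+\theta}\,dv/\Gamma(t+1+\theta)$. Evaluating them on short intervals on either side of $1$ and using monotonicity, we obtain $z_n\to t!\,\hat\chi(\theta)/\Gamma(t+1+\theta)$. The lemma follows from (3.5) and (3.3). $\square$

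In particular, by (3.4),
$$\mathbb EX_{n,k}\asymp e^{\gamma(h_n-k)}\log n\qquad\text{if }k=h_n+O(\sqrt{\log n}).\tag{3.6}$$

**4. The subcritical levels.** In this section and the next, $\tau\to\infty$ through an arbitrary but fixed translate of $\mathbb Z$. We use the martingales
$$W_j(\theta):=\sum_{|u|=j}e^{-\theta S_u-j\psi(\theta)}.$$
Their convergence is due to Biggins [3]. We need a rate that remains useful close to $\theta_+$.

LEMMA 4.1. *Let $0\le\theta<\theta_+$ and $\eta:=\theta_+-\theta$. Suppose that $M_j=\sum_{|u|=j}e^{-\theta S_u-j\psi(\theta)}f_j(S_u)$ is an $(\mathcal F_j)$-martingale, where the deterministic functions $f_j$ satisfy $|f_j(s)|\le L(1+j+s)$ for $s\ge0$. Then*
$$\mathbb E|M_j-M_{j-1}|\le CLj\,e^{-c\eta^2j},$$
*where $c$ and $C$ depend only on $m$ and $t$.*

PROOF. Let $p:=1+\eta/\theta_+\in(1,2]$. The function $\tilde\psi(\vartheta):=\psi(\vartheta)+\vartheta\mu(\theta_+)$ has positive second derivative and a double zero at $\theta_+$. Since $p\theta=(p-1)\theta+(2-p)\theta_+$, convexity gives
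$$\psi(p\theta)-p\psi(\theta)=\tilde\psi(p\theta)-p\tilde\psi(\theta)\le-\tilde\psi(\theta)\le-c\eta^2.$$
Given $\mathcal F_{j-1}$, the increment is a sum of independent centered terms, one for each node of generation $j-1$. For such sums, $\mathbb E|\sum\zeta_i|^p\le2\sum\mathbb E|\zeta_i|^p$ by [2]. Using (2.3), we get
$$\mathbb E|M_j-M_{j-1}|^p\lesssim e^{j(\psi(p\theta)-p\psi(\theta))}\,\mathbb E_{p\theta}|f_j(\Sigma_j)|^p\lesssim(Lj)^pe^{-c\eta^2j}.\qquad\square$$

Apply the lemma to the martingale $W_j'(\theta)$ and integrate over $\theta$, using $W_j(0)=1$. This gives
$$\mathbb E\sup_{0\le\theta\le\theta_+-\eta}|W_j(\theta)-W_{j-1}(\theta)|\lesssim je^{-c\eta^2j}.\tag{4.1}$$
So $W_j$ converges a.s., locally uniformly on $[0,\theta_+)$, to a continuous function $W$ with $\mathbb EW(\theta)=1$. By [3], $W$ is real analytic on $(0,\theta_+)$.

A standard argument shows that $W$ a.s. has no zeros. A zero of $W$ is also a zero of the $m$ independent copies of $W$ that belong to the children of the root. So the probability $p$ of a zero in a given compact interval satisfies $p\le p^m$, and is $0$ or $1$. If it were $1$, repeated bisection would produce a deterministic $\theta$ with $W(\theta)=0$ a.s., contradicting $\mathbb EW(\theta)=1$.

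PROPOSITION 4.2. *Fix $\alpha_1>0$ and $0<\varepsilon<1/4$. Almost surely, uniformly for $\alpha_1\le\alpha\le\alpha_+-\tau^{-1/2+\varepsilon}$ and $k=\lfloor\alpha\tau\rfloor$,*
$$N_k(\tau)/G_k(\tau)=(1+o(1))W(\theta(\alpha))+o(1/\tau).$$

PROOF. Call a term *negligible* if its $L^1$ norm is $O(\exp(-\tau^c))$, uniformly in $k$. There are $O(\tau)$ values of $k$, so by the Borel–Cantelli lemma negligible terms are a.s. uniformly $o(1/\tau)$.

Let $\theta=\theta(k/\tau)$ and $J:=\lfloor\tau^{1-\varepsilon}\rfloor$. Then $(\theta_+-\theta)^2J\ge c\tau^\varepsilon$. By (3.1),
$$M_j:=\frac{\mathbb E(N_k(\tau)\mid\mathcal F_j)}{G_k(\tau)}=\sum_{|u|=j}e^{-\theta S_u-j\psi(\theta)}\,\frac{g_{k-j}(\tau-S_u)}{g_k(\tau)},\qquad j\le k.$$
The last ratio is $O(\sqrt\tau)$ by Lemma 3.1. Hence $M_k-M_J$ is negligible by Lemma 4.1.

Now take $j=J$. If $|S_u-J\mu(\theta)|\le\tau^{1/2-\varepsilon/4}$, the ratio is $1+O(\tau^{-\varepsilon/4})$ by (3.2). The other nodes make a negligible contribution to both $M_J$ and $W_J(\theta)$, by (2.3) and the Chernoff bound
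$$\mathbb P_\theta\bigl(|\Sigma_J-J\mu(\theta)|>\tau^{1/2-\varepsilon/4}\bigr)\le2\exp(-c\tau^{\varepsilon/2}).$$
Thus $M_k=(1+o(1))W_J(\theta)+o(1/\tau)$. Since $\theta-\theta(\alpha)=O(1/\tau)$, (2.2) gives $W_J(\theta)=(1+O(J/\tau))W_J(\theta(\alpha))$. Finally, $\sup_\alpha|W_J(\theta(\alpha))-W(\theta(\alpha))|$ is negligible by (4.1). $\square$

**5. The critical window.** Throughout this section, $0<\delta\le1/100$ is fixed, $\varepsilon:=\delta/20$, and
$$b:=\tfrac32\log\tau,\qquad x:=\gamma(h(\tau)-k).$$
Thus $N_k(\tau)=\#\{|u|=k:V(u)\le b+x\}$.

PROPOSITION 5.1. *If $\omega(\tau)\to\infty$, then*
$$\max_{k:\ \omega(\tau)\le x\le\tau^{1/2+\varepsilon}}\left|\frac{N_k(\tau)}{B_k(\tau)}-\frac{2\gamma}{\sigma^2\alpha_+}D\right|\xrightarrow{\mathrm p}0.$$
*For $\omega(\tau)=\tau^{1/3+2\delta}$, the convergence is almost sure.*

Let $q_j(z):=\mathbb E[e^{R_j-z};R_j\le z]\le1$. By (2.3), $\mathbb E\#\{|u|=j:V(u)\le z\}=e^zq_j(z)$. Let $\varphi_j$ be the $N(0,\sigma^2j)$ density, and let
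$$\kappa(\zeta):=\log\mathbb Ee^{\zeta R_1}=\psi(\theta_+(1-\zeta))+\gamma(1-\zeta),$$
so that $\kappa(\zeta)=\sigma^2\zeta^2/2+O(|\zeta|^3)$ near $0$.

LEMMA 5.2. *For $l\in\{0,1\}$, large $j$ and $|z|\le j^{2/3}$,*
$$q_j^{(l)}(z)-\varphi_j^{(l)}(z)\lesssim j^{-(l+1)/2}(1+z^2/j)^2\varphi_j(z).$$

PROOF. We have $\int e^{\zeta z}q_j(z)\,dz=e^{j\kappa(\zeta)}/(1-\zeta)$ for $\Re\zeta<1$. Inversion along $\zeta=a+\mathrm iv$, where $a:=z/(\sigma^2j)=O(j^{-1/3})$, gives
$$q_j^{(l)}(z)-\varphi_j^{(l)}(z)=\frac1{2\pi}\int_{\mathbb R}(-\zeta)^le^{-\zeta z}\Bigl(\frac{e^{j\kappa(\zeta)}}{1-\zeta}-e^{j\sigma^2\zeta^2/2}\Bigr)dv.$$
For $|v|\le j^{-1/3}$, we have $j|\zeta|^3=O(1)$, and so the integrand is
$$O\bigl(|\zeta|^l(|\zeta|+j|\zeta|^3)\bigr)\,e^{-z^2/(2\sigma^2j)}e^{-j\sigma^2v^2/2}.$$
Its integral satisfies the stated bound. Since $|e^{\kappa(\zeta)}|\le e^{\kappa(a)}(1+cv^2)^{-1/2}$, the range $|v|>j^{-1/3}$ contributes $O(e^{-cj^{1/3}})e^{-z^2/(2\sigma^2j)}$. $\square$

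We now introduce the reflected kernel and its normalization,
$$K_j(w):=q_j(x-w)-q_j(-x-w),\qquad A_j:=\frac{2x}{\sigma^2j}\,\varphi_j(x).$$

LEMMA 5.3. (i) *As $j\to\infty$, uniformly for $1\le x\le j^{4/7}$ and $|w|\le j^{1/4}$,*
$$K_j(w)/A_j=(1+o(1))w+O\bigl((1+x^2/j)^2\bigr).$$

(ii) *If $x$ is sufficiently large and $x\le\tau^{1/2+\varepsilon}$, then for all $0\le j\le k$ and $w\in\mathbb R$,*
$$K_j(w)\lesssim x^{1+\delta}(j+x^2)^{-3/2}e^{-x^2/(2\sigma^2k)}e^{\delta|w|}.$$

PROOF. (i) Here $xw/j\to0$ and $w^2/j\to0$. Hence $\varphi_j(x\pm w)\sim\varphi_j(x)$ and
$$\varphi_j(x-w)-\varphi_j(-x-w)=2\varphi_j(x)e^{-w^2/(2\sigma^2j)}\sinh\frac{xw}{\sigma^2j}=(1+o(1))A_jw.$$
It remains to bound the difference between the values of $q_j-\varphi_j$ at $x-w$ and at $-x-w$. If $x\le\sqrt j$, Lemma 5.2 with $l=1$ gives $O(xj^{-3/2})=O(A_j)$. If $x>\sqrt j$, use $l=0$ and $j^{-1/2}\varphi_j(x)\lesssim A_j$.

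(ii) Since $k\asymp\tau$, we have $x^2/k\lesssim x^{4\varepsilon}$. There are three cases.

Suppose that $j\ge x^{7/4}$ and $|w|\le j^{1/4}$. By (i),
$$K_j(w)\lesssim(1+|w|)\,x\,(j+x^2)^{-3/2}(1+x^2/j)^{7/2}e^{-x^2/(2\sigma^2j)}.$$
The function $(1+v)^{7/2}e^{-v/(2\sigma^2)}$ is eventually decreasing. So we may replace $x^2/j$ by the smaller number $x^2/k$, at the cost of a constant factor. The claim follows because $(1+x^2/k)^{7/2}\lesssim x^{14\varepsilon}\le x^\delta$.

Suppose that $j\ge x^{7/4}$ and $|w|>j^{1/4}$. Then $x^2/k\le x^2/j\le j^{1/7}$, so the asserted bound is at least a positive constant. On the other hand, $|K_j|\le1$.

Suppose that $j<x^{7/4}$. For every $a\le1$, we have $q_j(z)\le e^{-az+j\kappa(a)}$. Taking $a=\pm x^{-7/8}$ for the two terms of $K_j$ gives $K_j(w)\lesssim\exp(-x^{1/8}+\delta|w|)$. This suffices because $4\varepsilon<1/8$. $\square$

PROOF OF PROPOSITION 5.1. Let $N':=\#\{|u|=k:V(u)\le b-x\}$ and $w_u:=V(u)-b$. For each $k$ in the stated range, consider the martingale
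$$M_j:=A_k^{-1}\,\mathbb E\bigl(e^{-b-x}N_k(\tau)-e^{-b+x}N'\bigm|\mathcal F_j\bigr)=A_k^{-1}\sum_{|u|=j}e^{-V(u)}K_{k-j}(w_u),\qquad j\le k.$$
By Lemma 5.2, $G_k(\tau)=e^{b+x}q_k(b+x)\sim e^{b+x}\varphi_k(x)$. Since $k\sim\alpha_+\tau$, it follows that
$$\frac{N_k(\tau)}{B_k(\tau)}=(1+o(1))\frac{2\gamma}{\sigma^2\alpha_+}M_k\qquad\text{if }N'=0.$$
Let $J$ be the power of two in $[\tau^{1/5},2\tau^{1/5})$. We show that, uniformly in $k$, $M_J\to D$, $M_k-M_J\to0$ and $N'\to0$.

*Step 1: the starting value.* By (A) and (2.2), a.s. $0<V(u)\le CJ$ for all $|u|=J$ when $\tau$ is large. So Lemma 5.3(i) applies to every term of $M_J$. Since $A_{k-J}\sim A_k$, (A) and (2.4) give
$$M_J=(1+o(1))D_J+O(\tau^{4\varepsilon})\sum_{|u|=J}e^{-V(u)}\to D\qquad\text{a.s.}$$

*Step 2: the increments.* We have $A_k\asymp x\tau^{-3/2}e^{-x^2/(2\sigma^2k)}$ and $e^{-V(u)}=\tau^{-3/2}e^{-w_u}$. A child $u'$ of $u$ has $w_{u'}\ge w_u-\gamma$, and $w\mapsto e^{-w+\delta|w|}$ is decreasing. Given $\mathcal F_j$, the increment $M_{j+1}-M_j$ is a sum over $|u|=j$ of independent centered variables. By Lemma 5.3(ii), these are bounded in absolute value by the $\mathcal F_j$-measurable numbers
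$$c_u:=Cx^\delta(k-j+x^2)^{-3/2}e^{-w_u+\delta|w_u|}.$$
By Hoeffding's lemma, $\exp\bigl(\lambda(M_j-M_J)-\frac12\lambda^2\sum_{J\le|u|<j}c_u^2\bigr)$ is a supermartingale for every real $\lambda$. With $Q:=\sum_{J\le|u|<k}c_u^2$, we obtain
$$\mathbb P(|M_k-M_J|\ge\eta,\ Q\le v)\le2e^{-\eta^2/(2v)},\qquad\eta,v>0.\tag{5.1}$$
Put $\rho_j:=\tau^{3/2}\Lambda_j$, which is the $\ell^{5/4}$ norm of $(e^{-w_u})_{|u|=j}$. Since $\ell^p$ norms decrease in $p$,
$$Q\lesssim x^{2\delta}\sum_{j=J}^{k-1}\frac{\rho_j^{2-2\delta}+\rho_j^{2+2\delta}}{(k-j+x^2)^3}=:Q_1+Q_2,$$
where $Q_1$ collects the terms with $j<k/2$.

*Step 3: almost sure convergence.* By (B), $\mathbb E\sum_{j\ge i}\Lambda_j^{1-\delta}\lesssim i^{-1/2+3\delta/2}$. The Borel–Cantelli lemma along powers of two shows that a.s. $\sum_{j\ge i}\Lambda_j^{1-\delta}\le i^{-1/2+2\delta}$ for all large $i$. For these $i$, and all $\tau\ge1$,
$$\sum_{j\ge i}\bigl(\rho_j^{2-2\delta}+\rho_j^{2+2\delta}\bigr)\le2\tau^{3+3\delta}i^{-1+4\delta}.$$
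Thus a.s., for all large $\tau$ and all $k$ in the range,
$$Q_1\lesssim\tau^{5\delta}J^{-1+4\delta}\le\tau^{-1/10},\qquad Q_2\lesssim\tau^{2+9\delta}x^{-6}.\tag{5.2}$$
For $x\ge\tau^{1/3+2\delta}$, this gives $Q\le\tau^{-\delta}$ eventually. The bounds (5.1) with $v=\tau^{-\delta}$ are summable over $k$ and $\tau$, so $\max_k|M_k-M_J|\to0$ a.s. Also $b-x<0$, so $N'=0$ eventually by (A). This proves the almost sure statement.

*Step 4: convergence in probability.* We keep the bound on $Q_1$ in (5.2) and improve the bound on $Q_2$. Let $k^*:=\lceil h(\tau)\rceil$ and
$$\Theta:=\sum_{k^*/3\le j\le k^*}(k^*-j+1)^{-1-\delta}\rho_j^{1-\delta}.$$
This variable does not depend on $k$, and $\mathbb E\Theta=O(1)$ by (B). Raise its terms to the powers $2$ and $(2+2\delta)/(1-\delta)$. Since $2(1+\delta)^2/(1-\delta)\le2+7\delta$, we get
$$\sum_{k^*/3\le j\le k^*}(k^*-j+1)^{-2-7\delta}\bigl(\rho_j^{2-2\delta}+\rho_j^{2+2\delta}\bigr)\le2(1+\Theta)^3.$$
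For $j<k$, the number $k-j+x^2$ is at least $x^2$ and at least $c(k^*-j+1)$. Hence
$$Q_2\lesssim(1+\Theta)^3x^{-2+16\delta}\le(1+\Theta)^3/x.$$
Fix $L$. On $\{\Theta\le L\}$, outside an event of probability $o(1)$, we therefore have $Q\le C_L(x^{-1}+\tau^{-1/10})$ for all $k$ simultaneously. The values of $x$ are spaced by $\gamma$. Summing (5.1) over them gives
$$\mathbb P\Bigl(\max_k|M_k-M_J|\ge\eta,\ \Theta\le L\Bigr)\le Ce^{-c\omega(\tau)}+C\tau e^{-c\tau^{1/10}}+o(1)\to0,$$
with constants depending on $L$ and $\eta$.

Finally, $N'>0$ implies $\rho_k\ge e^x$, whereas $\rho_k^{1-\delta}\lesssim\Theta x^{1+\delta}$. So on $\{\Theta\le L\}$, all the mirror terms vanish once $\tau$ is large. Letting $L\to\infty$ completes the proof. $\square$

**6. Passage to the profile.** Define
$$\hat W(\alpha):=\frac{W(\theta(\alpha))}{\alpha_+-\alpha}\quad(0\le\alpha<\alpha_+),\qquad\hat W(\alpha_+):=\frac{2\gamma}{\sigma^2\alpha_+}D.$$

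LEMMA 6.1. *Almost surely, $\hat W$ is continuous and strictly positive on $[0,\alpha_+]$.*

PROOF. Only continuity at $\alpha_+$ remains to be shown. Take $\varepsilon$ as in Section 5. For $\alpha$ close to $\alpha_+$, choose an integer $\tau$ with $1\le(\alpha_+-\alpha)\tau^{1/2-\varepsilon/2}\le2$, and let $k=\lfloor\alpha\tau\rfloor$. Then $(h(\tau)-k)/\tau\sim\alpha_+-\alpha$. Proposition 4.2, with $\varepsilon/2$, and the almost sure part of Proposition 5.1 both apply. As $\alpha\uparrow\alpha_+$, they give
$$(1+o(1))\hat W(\alpha)+o(1)=N_k(\tau)/B_k(\tau)=\hat W(\alpha_+)+o(1).\qquad\square$$

LEMMA 6.2. *Let $T\to\infty$ through the integers, and let $\omega(T)\to\infty$. Fix $\alpha_1\in(0,\alpha_0)$ and $L>0$, and write $\theta=\theta(k/T)$. Then*
$$\max_{\alpha_1T\le k\le h(T)-\omega(T)}\ \sup_{|s|\le L}\left|\frac{X_k(T+s)}{B_k(T)}-\Pi(\theta)e^{\theta s}\hat W(k/T)\right|\xrightarrow{\mathrm p}0.$$
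*The convergence is almost sure if $\omega(T)\ge T^{1/3+\varepsilon'}$ for some $\varepsilon'>0$.*

PROOF. All limits below are uniform in $k$ and hold in the asserted sense. In the almost sure case, we choose $2\delta<\varepsilon'$ in Section 5.

Proposition 4.2, with $\varepsilon/2$, and Proposition 5.1 together cover all the levels in question. With Lemma 6.1 and (3.3), they show that, for fixed $d$ and $s$,
$$\frac{N_{k-d}(T+s)}{B_k(T)}-e^{\theta s-d\psi(\theta)}\hat W(k/T)\to0.\tag{6.1}$$
The first term is monotone in $s$, and the second is equicontinuous in $s$. Using a finite grid, we see that (6.1) is uniform for bounded $s$.

Let $\chi=\chi_d^\pm$. Given $\mathcal F_{k-d}$, the variable $N_{k-d}^\chi(T+s)$ is a sum of $N_{k-d}(T+s)$ independent bounded terms. Its conditional mean is
$$\int N_{k-d}(T+s-a)\,\nu_\chi(da)=B_k(T)\bigl(\hat\chi(\theta)e^{\theta s-d\psi(\theta)}\hat W(k/T)+o(1)\bigr).$$
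Here we used (6.1) for $a\le a_0$, bounded the rest of the integral by $\nu_\chi((a_0,\infty))N_{k-d}(T+s)$, and let $a_0\to\infty$.

Fix $\eta,L'>0$. Consider the event that $N_{k-d}(T+s)\le L'B_k(T)$ while $N_{k-d}^\chi(T+s)$ differs from its conditional mean by more than $\eta B_k(T)$. By Hoeffding's inequality, it has probability at most $2\exp(-c\eta^2B_k(T)/L')$. By (3.4), $B_k(T)\ge c(h(T)-k)$, so the sum of these probabilities over $k$ is $O(e^{-c\omega(T)})$. This tends to $0$, and in the almost sure case it is summable in $T$. By (6.1), we may let $L'\to\infty$, which gives
$$\frac{N^\chi_{k-d}(T+s)}{B_k(T)}-\hat\chi(\theta)e^{\theta s-d\psi(\theta)}\hat W(k/T)\to0.$$
By monotonicity, this too is uniform for bounded $s$. Now use (3.5). $\square$

**7. Proofs of Theorems 1.1 and 1.2.** For $0\le\alpha\le\alpha_+$, define
$$\hat Z(\alpha):=\frac{\Gamma(t+1+\theta(\alpha))}{t!}\,\Xi^{-\theta(\alpha)}\,\hat W(\alpha),\qquad Z(\alpha):=(\alpha_+-\alpha)\hat Z(\alpha),\tag{7.1}$$
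and put $Z(\alpha)=0$ for $\alpha>\alpha_+$. By Lemma 6.1, $\hat Z$ is continuous and positive, and $Z$ is continuous. Since $W(0)=1$, we have $Z=1$ on $[0,\alpha_0]$.

PROOF OF CONVERGENCE IN THEOREM 1.2. Choose $\alpha_1<\min(\alpha_0,1/(2C_0))$. By (2.1) and (2.2), a.s. for large $n$, we have $X_{n,k}=(m-1)m^k$ for all $k\le\alpha_1\log n$. This is the largest possible value, so also $\mathbb EX_{n,k}\sim(m-1)m^k$ uniformly. This settles these levels.

For the other levels, let $T=\lfloor\log n\rfloor$. Apply Lemma 6.2 with $\omega(T):=\min\{\omega_i:\lfloor\log i\rfloor=T\}-\alpha_+$ and $s=\tau_n-T$, which is a.s. bounded. Using (2.1) and (3.3), we obtain, uniformly in $k$,
$$X_{n,k}=B_k(\log n)\bigl(\Pi(\theta)\,\Xi^{-\theta}\,\hat W(k/\log n)+o(1)\bigr),\qquad\theta=\theta(k/\log n).$$
Division by the estimate in Lemma 3.2 gives $\Delta_n\to0$. This holds in probability if $\omega_n\to\infty$, and a.s. if $\omega_n\ge(\log n)^{1/3+\varepsilon}$. $\square$

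PROOF OF THEOREM 1.1. We have $(h_n-k)/\log n=\alpha_+-k/\log n+o(1)$. So the convergence just proved gives the almost sure statement. It also gives (1.2) for $k\le h_n-\omega_n$, whenever $\omega_n\to\infty$.

Choose such a sequence with $\omega_n=o(\log\log n)$, and let $k_0:=\lfloor h_n-\omega_n\rfloor$. For $k>k_0$, $Z(k/\log n)\to0$ uniformly. By the convergence in Theorem 1.2 and (3.6), $X_{n,k_0}\le e^{2\gamma\omega_n}$ with probability tending to $1$. Moreover, $X_{n,k}\le m^{k-k_0+1}X_{n,k_0}$. By (3.6), we then have
$$X_{n,k}/\mathbb EX_{n,k}\le e^{C\omega_n}/\log n\to0,\qquad k_0<k\le h_n+\omega_n.$$
Finally, let $\ell=\lfloor h_n+\omega_n\rfloor-r$. By (2.5) and (B), $N_\ell(\tau_n)=0$ with probability tending to $1$. In that case, all levels beyond $h_n+\omega_n$ are empty. This proves (1.2).

By (1.1), $Z$ and $Y(\beta(\cdot))$ have the same law on $I'$. Both are real analytic on $(\alpha_0,\alpha_+)$, the latter by [10], Theorem 1.2. On a compact interval, the real analytic functions form a $\sigma$-compact subset of the continuous functions. Restriction to a subinterval is continuous and injective on this set, and so has a Borel inverse. Hence the two laws agree on all of $(\alpha_0,\alpha_+)$. $\square$

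PROOF OF SHARPNESS IN THEOREM 1.2. (i) Divide the fixed point equation (3.7) of [10] by $\alpha_+-\alpha$, and let $\alpha\uparrow\alpha_+$. This gives
$$\hat Z(\alpha_+)\overset{\mathrm d}=e^\gamma\sum_{i=1}^mP_i^{\theta_+}\hat Z_i.$$
Here $(P_i)$ has a Dirichlet density, and the $\hat Z_i>0$ are independent copies of $\hat Z(\alpha_+)$, independent of $(P_i)$. The right-hand side is strictly convex in $(P_i)$, so $\hat Z(\alpha_+)$ has no atoms.

Suppose that $\omega_n\le L$ along a subsequence, and let $k=\lfloor h_n-L\rfloor$. By (3.6), along a further subsequence, $(h_n-k)\mathbb EX_{n,k}/\log n$ tends to some $c_1\in(0,\infty)$. If $\Delta_n\to0$ in probability, the integers $X_{n,k}$ converge in probability to $c_1\hat Z(\alpha_+)$. This contradicts the absence of atoms.

(ii) Let $\omega_n=O((\log n)^{1/3})$, and fix a large constant $C_1$. For large $j$, put
$$\tau':=\lceil C_1j^{2/3}\rceil,\qquad k':=\lfloor h(\tau')-\sqrt{\tau'}\rfloor,\qquad x':=\gamma(h(\tau')-k')\sim\gamma\sqrt{C_1}\,j^{1/3}.$$
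By Proposition 5.1 and (3.4), there is $c_2>0$ such that $\mathbb P(N_{k'}(\tau')\ge c_2x'e^{x'})\ge1/2$ for large $j$.

Let $u_j$ be the first node that minimizes $V$ in generation $j$, and fix $L>0$. Let $E_j$ be the event that $V(u_j)\le\frac12\log j-L$ and that $u_j$ has at least $c_2x'e^{x'}$ descendants in generation $k:=j+k'$ born by time $\tau:=S_{u_j}+\tau'$. By (C), a.s. $\mathbb P(E_j\mid\mathcal F_j)\ge1/2$ infinitely often. Lévy's zero–one law, applied to $\bigcup_{j\ge j_0}E_j$ for each $j_0$, shows that a.s. infinitely many $E_j$ occur.

Along these $j$, eventually $0\le V(u_j)\le\frac12\log j-L$. Hence $\tau\sim j/\alpha_+$, and
$$x:=\gamma(h(\tau)-k)=x'+V(u_j)+\tfrac32\log(\tau'/\tau)$$
satisfies $x\sim x'$ and $x\le x'-L+C$, with $C$ independent of $L$.

Let $n$ be the number of keys at time $\tau$. By (2.1), $\gamma(h_n-k)=x+\theta_+\log\Xi+o(1)$. So $k\le h_n-\omega_n$ eventually, provided $C_1$ is large enough. Counting parents gives $X_{n,k-1}\ge c_2x'e^{x'}/m$. By (3.6), the normalization $(h_n-k+1)\mathbb EX_{n,k-1}/\log n$, evaluated at this $n$, is at most $C\,\Xi^{\theta_+}e^{-L}x'e^{x'}$. Thus $\limsup\Delta_n\ge c\,e^L\Xi^{-\theta_+}-\hat Z(\alpha_+)$ a.s., and $L$ is arbitrary. $\square$

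**8. The last levels.** Let $g\ge0$ be bounded and continuous, and vanish on $(-\infty,0]$. By (D) and the formula for the Laplace functional of a Poisson process, there is $\Phi_g\in[0,\infty)$ such that $z_\ell\to z$ implies
$$\mathbb E\exp\Bigl(-\sum_{|u|=\ell}g\bigl(z_\ell+\tfrac32\log\ell-V(u)\bigr)\Bigr)\to\mathbb E\exp(-\Phi_ge^zD).\tag{8.1}$$
The support of $g$ need not be compact, because (B) shows that particles far below $\frac32\log\ell$ are unlikely.

PROOF OF THEOREM 1.3. Let $\mathbf y$ be supported in $[-d,d]$. Put $\ell:=k_n-d-r$ and $F_n(\tau):=\exp(-\sum_iy_iX_{k_n+i}(\tau))$. All the keys counted here belong to subtrees of the branching process rooted in generation $\ell$. Hence
$$\mathbb E(F_n(\tau)\mid\mathcal F_\ell)=\exp\Bigl(-\sum_{|u|=\ell}g\bigl(\theta_+(\tau-S_u)\bigr)\Bigr),$$
where $g(v):=-\log\mathbb E\exp(-\sum_iy_iX_{d+r+i}(v/\theta_+))$ satisfies the conditions for (8.1). For $\tau=\log n+s$, we have $\theta_+(\tau-S_u)=z_\ell+\frac32\log\ell-V(u)$ with
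$$z_\ell\to\gamma(a+d+r)+\theta_+s-\tfrac32\log\alpha_+.$$

Fix $J$, and apply (8.1) to each subtree rooted in generation $J$. By (A), $D=\sum_{|v|=J}e^{-V(v)}D^{(v)}$, where the $D^{(v)}$ are the independent copies of $D$ belonging to these subtrees. Therefore, for every finite $\mathcal F_J$-measurable $s$,
$$\mathbb EF_n(\log n+s)\to\mathbb E\exp(-\Phi'e^{\gamma a+\theta_+s}D),\qquad\Phi':=\Phi_ge^{\gamma(d+r)}\alpha_+^{-3/2}.\tag{8.2}$$

Take $s=s_J:=-\log\mathbb E(\Xi\mid\mathcal F_J)$, which tends to $-\log\Xi$ a.s. In each subtree rooted in generation $\ell$, only boundedly many gaps can affect $F_n$. So, given $\mathcal F_\ell$, the probability that $F_n$ jumps within distance $\eta$ of $\log n+s_J$ is at most $C\eta N_\ell(\log n+s_J+\eta)$. By (2.5) and (B), these counts are tight, uniformly in $n$, $J$ and $\eta\le1$. Together with (2.1), this gives
$$\lim_{J\to\infty}\limsup_{n\to\infty}\mathbb P\bigl(F_n(\tau_n)\ne F_n(\log n+s_J)\bigr)=0.$$
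Hence (8.2) yields $\mathbb EF_n(\tau_n)\to\mathbb E\exp(-\Phi'e^{\gamma a}\Xi^{-\theta_+}D)$. By (7.1), this limit has the stated form. The variables $X_{n,k_n+i}\lesssim N_\ell(\tau_n)$ are tight, so convergence in distribution follows.

Finally, $H_n<k_n$ if and only if $X_{n,k_n}=0$. Let $\mathbf y$ be supported at $0$, and let $y_0\to\infty$ in the limiting Laplace transform. We obtain the formula for the height, with $c_H:=\lim\Phi(\mathbf y)\in[0,\infty]$. Every $a\in\mathbb R$ occurs for some sequence, because $h_n\to\infty$ and $h_{n+1}-h_n\to0$. By (2.5) and (B), the limiting probability tends to $1$ as $a\to-\infty$, so $c_H<\infty$. By Theorem 1.2(i), it tends to $0$ as $a\to\infty$, so $c_H>0$. $\square$
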